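\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\Large\bf A pigeonhole proof of the Andrews--Yee identities related to\\[6pt]
the mock theta functions $\omega(q)$ and $\nu(q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Andrews and Yee found two identities which connect the mock theta functions
$\omega(q)$ and $\nu(q)$ with partitions whose odd parts are less than twice the
smallest part. Li and Yang proved them bijectively by two recursive algorithms.
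We show that both identities follow from the fact that, among $2m+1$ integers,
exactly one parity occurs at least $m+1$ times. This fact gives a bijection which
takes a single step and serves for both identities. From it we also obtain a short
proof, with an explicit inverse, of both of Li and Yang's correspondences with odd
Ferrers graphs.
\end{abstract}

\section{Introduction}

The aim of this paper is to give one short bijective proof of the two identities
of Andrews and Yee \cite{ay}. We begin by fixing the notation.

A \emph{partition} $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ is a nonincreasing
sequence of nonnegative integers, its \emph{parts}. Zeros count as parts
throughout. The \emph{size} $|\lambda|$ is the sum of the parts, and $\lambda$ is
\emph{distinct} if no part is repeated. We identify a partition with the multiset
of its parts. As usual,
\[
(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad 0\le n\le\infty,
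\]
and all series are formal power series in $q$.

Andrews, Dixit and Yee \cite{ady} discovered that Watson's third order mock theta
functions \cite{watson}
\[
\omega(q)=\sum_{n=0}^{\infty}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2},\qquad
\nu(q)=\sum_{n=0}^{\infty}\frac{q^{n^2+n}}{(-q;q^2)_{n+1}}
\]
are tied to partitions in which every odd part is less than twice the smallest
part. Andrews and Yee refined this by the number of parts, and asked for a
bijective proof of the refinement.

\begin{thm}[{\cite[Theorem 1]{ay}}]\label{main}
We have
\begin{align}
\sum_{n=1}^{\infty}\frac{q^n}{(zq^n;q)_{n+1}(zq^{2n+2};q^2)_\infty}
&=\sum_{n=0}^{\infty}\frac{z^nq^{2n^2+2n+1}}{(q;q^2)_{n+1}(zq;q^2)_{n+1}},
\label{ay1}\\[4pt]
\sum_{n=0}^{\infty}q^n(-zq^{n+1};q)_n(-zq^{2n+2};q^2)_\infty
&=\sum_{n=0}^{\infty}\frac{z^nq^{n^2+n}}{(q;q^2)_{n+1}}.
\label{ay2}
\end{align}
\end{thm}

The proof in \cite{ay} compares coefficients of $z$ and evaluates two finite sums
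by a second order recurrence. Chern \cite{chern} treated one of these sums
combinatorially. Wang and Ma \cite{wm} generalized the theorem using
${}_3\phi_2$ transformations and the WZ method, and Berndt, Dixit and Gupta
\cite{bdg} did so using a four-parameter identity of Andrews. The problem of a
bijection for \eqref{ay2} is also discussed by Keith and Sagan
\cite[Section 9.2]{ks}.

Bijective proofs of both identities were given by Li and Yang \cite{ly}, in terms
of the following sets. Let $\cP_\omega(m)$ consist of the partitions with $m+1$
parts whose smallest part $s\ge0$ occurs once and whose odd parts are at most
$2s+1$. Let $\cP_\nu(m)\subseteq\cP_\omega(m)$ consist of those which are distinct
and have all odd parts less than $2s$. Classifying by $s$, we see that the left
sides of \eqref{ay1} and \eqref{ay2} are, respectively,
\begin{equation}\label{left}
q\sum_{m=0}^\infty z^m\sum_{\lambda\in\cP_\omega(m)}q^{|\lambda|}
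\qquad\text{and}\qquad
\sum_{m=0}^\infty z^m\sum_{\lambda\in\cP_\nu(m)}q^{|\lambda|},
\end{equation}
where $n=s+1$ in \eqref{ay1} and $n=s$ in \eqref{ay2}. Let $\cB_\omega(m)$ be the
set of odd Ferrers graphs with $m+1$ rows (see Section \ref{graphs}), and let
$\cB_\nu(m)$ be the subset of distinct ones. A second argument $n$ restricts any
of these four sets to objects of size $n$. Li and Yang constructed bijections
$\cP_\omega(m,n)\to\cB_\omega(m,n)$ and $\cP_\nu(m,n)\to\cB_\nu(m,n)$ by two
separate algorithms, assembled from nine operators on partitions and checked case
by case. We prove their result in the following form.

\begin{thm}\label{direct}
For all $m,n\ge0$, the map $\Theta$ of Section \ref{sub2} is a bijection from
$\cP_\omega(m,n)$ to $\cB_\omega(m,n)$, and it carries $\cP_\nu(m,n)$ onto
$\cB_\nu(m,n)$.
\end{thm}

Our idea is to start from an \emph{unrestricted} partition with $2m+1$ parts. Let
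$s$ be its $(m+1)$st largest part of the majority parity. Subtract $s$ from the
$m$ largest parts of that parity, keep $s$, and add $s+1$ to the other $m$ parts.
This splits the partition, reversibly, into $m$ even parts and a member of
$\cP_\omega(m)$. Theorem \ref{main} follows at once.

The classical count behind Banach's matchbox problem \cite[Chapter VI]{feller}
also stops at the $(m+1)$st occurrence of the majority outcome, and Chern
\cite[Section 2]{chern} used that count for the case $q=1$ of the finite sum
mentioned above. We have not found the splitting itself in the literature. The
correspondence $\Theta$, on the other hand, is not new as a map: it is that of
\cite{ly} in other coordinates. Our contribution there is a single rule for both
cases and a short proof. No result of the cited papers is assumed.

The paper is arranged as follows. Section \ref{graphs} recalls how odd Ferrers
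graphs interpret the right sides of \eqref{ay1} and \eqref{ay2}. Section
\ref{bij} contains the splitting and the proofs of Theorems \ref{main} and
\ref{direct}. Section \ref{rem} relates them to earlier work.

\section{Odd Ferrers graphs and the mock theta functions $\omega(q)$ and $\nu(q)$}
\label{graphs}

The material in this section is known; see \cite{and07} and
\cite[Section 2]{ly}. We include the short proof for completeness.

Let $\eta=(\eta_1,\ldots,\eta_{m+1})$ have positive parts. The \emph{odd Ferrers
graph} $\cF_\eta$ is the diagram of $\eta$ with $0$ in the corner box, $1$ in the
other boxes of the first row and first column, and $2$ in all remaining boxes. Its
\emph{size} $|\cF_\eta|$ is the sum of the entries, and it is \emph{distinct} if
$\eta$ is.

Apart from the first column, a column of height $j$ has sum $2j-1$. Let $c_{2j-1}$
be the number of such columns. Then a graph in $\cB_\omega(m)$ is the same thing as
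a sequence $(c_1,c_3,\ldots,c_{2m+1})$ of nonnegative integers, and
\begin{equation}\label{columns}
|\cF_\eta|=m+\sum_{j=1}^{m+1}(2j-1)c_{2j-1},\qquad
\cF_\eta\text{ is distinct}\iff c_1,c_3,\ldots,c_{2m-1}>0.
\end{equation}
Only the case $y=1$ of the next lemma is needed. The general case consists of the
trivariate identities \cite[Theorems 1.3 and 1.4]{ly}.

\begin{lem}\label{gf}
Give $\cF_\eta\in\cB_\omega(m)$ the weight $y^{\eta_1-1}z^mq^{|\cF_\eta|}$. The
generating functions of the distinct odd Ferrers graphs and of all odd Ferrers
graphs are, respectively,
\begin{align}
\sum_{m=0}^\infty\frac{y^mz^mq^{m^2+m}}{(yq;q^2)_{m+1}}
&=\sum_{k=0}^\infty(-zq;q^2)_k(yq)^k,\label{gfnu}\\[4pt]
\sum_{m=0}^\infty\frac{z^mq^m}{(yq;q^2)_{m+1}}
&=\sum_{k=0}^\infty\frac{y^kq^k}{(zq;q^2)_{k+1}}
=\sum_{d=0}^\infty\frac{y^dz^dq^{2d^2+2d}}{(yq;q^2)_{d+1}(zq;q^2)_{d+1}}.
\label{gfomega}
\end{align}
\end{lem}

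\begin{proof}
The sums over $m$ come from \eqref{columns}. The sums over $k$ read the graph by
rows: a first row of length $k+1$ contributes $(yq)^k$, and each later row of
length $j\le k+1$ contributes $zq^{2j-1}$. In the distinct case $j\le k$ and no
$j$ is repeated.

For the sum over $d$, cut a graph with $d+1$ diagonal boxes along its diagonal,
halving each diagonal entry. The rows of the upper piece and the columns of the
lower piece form two arbitrary members of $\cB_\nu(d)$, whose first rows are the
first row and the first column of the original graph. By \eqref{columns}, they
contribute $y^dq^{d^2+d}/(yq;q^2)_{d+1}$ and $z^dq^{d^2+d}/(zq;q^2)_{d+1}$.
\end{proof}

\section{Bijective proofs of Theorem \ref{main}}\label{bij}

Let $\Pi(m)$ be the set of all partitions with $2m+1$ parts, and let $\cE(m)$ be
the set of partitions with $m$ parts, all even.

Given $\lambda\in\cP_\omega(m)$ with smallest part $s$, write
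\begin{equation}\label{coord}
\lambda=(x_1+s+1,\ \ldots,\ x_m+s+1,\ s),\qquad x_1\ge\cdots\ge x_m\ge0.
\end{equation}
The part $x_i+s+1$ is odd exactly when $x_i\equiv s\pmod 2$. So a sequence of the
form \eqref{coord} lies in $\cP_\omega(m)$ if and only if
\begin{equation}\label{cond}
x_i\le s\quad\text{whenever}\quad x_i\equiv s\pmod 2,
\end{equation}
and it lies in $\cP_\nu(m)$ if and only if, in addition, $x_1,\ldots,x_m,s$ are
all different.

\subsection{Bijection between $\Pi(m)$ and $\cP_\omega(m)\times\cE(m)$}\label{sub1}

Let $\pi\in\Pi(m)$. Exactly one parity is shared by at least $m+1$ of its parts.
Let $a_1\ge\cdots\ge a_{m+1}=s$ be the $m+1$ largest parts of that parity, and let
$x_1\ge\cdots\ge x_m$ be the remaining parts. Define $\Phi(\pi)=(\lambda,\beta)$ by
\[
\lambda=(x_1+s+1,\ \ldots,\ x_m+s+1,\ s),\qquad
\beta=(a_1-s,\ \ldots,\ a_m-s).
\]

\begin{lem}\label{split}
The map $\Phi$ is a bijection from $\Pi(m)$ to $\cP_\omega(m)\times\cE(m)$, and
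$|\lambda|+|\beta|=|\pi|+m$. Moreover, $\pi$ is distinct if and only if
$\lambda\in\cP_\nu(m)$ and the parts of $\beta$ are distinct and positive.
\end{lem}

\begin{proof}
A pair in $\cP_\omega(m)\times\cE(m)$ amounts to nonnegative integers
$a_1\ge\cdots\ge a_{m+1}=s$ of a single parity, together with
$x_1\ge\cdots\ge x_m\ge0$ satisfying \eqref{cond}. Condition \eqref{cond} says
precisely that the $a_j$ are the $m+1$ largest of these $2m+1$ numbers having the
parity of $s$. Hence $\Phi$ is a bijection, and its inverse lists the $a_j$ and the
$x_i$ together. The formula for the sizes is immediate.

By \eqref{cond}, $x_i=a_j$ forces $x_i=s$. So $\pi$ is distinct if and only if
$x_1,\ldots,x_m,s$ are all different and $a_1>\cdots>a_m>s$.
\end{proof}

\begin{example}
Let $m=3$ and $\pi=(12,\mathbf9,\mathbf7,\mathbf5,4,\mathbf3,1)$. The odd parts are
in the majority, and the four largest are in bold. Thus $s=3$,
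$\lambda=(16,8,5,3)\in\cP_\nu(3)$ and $\beta=(6,4,2)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
The generating functions of $\Pi(m)$ and $\cE(m)$ are $1/(q;q)_{2m+1}$ and
$1/(q^2;q^2)_m$. Requiring distinct parts multiplies the first by $q^{2m^2+m}$.
Requiring distinct positive parts multiplies the second by $q^{m^2+m}$. Since
$(q;q)_{2m+1}=(q;q^2)_{m+1}(q^2;q^2)_m$, Lemma \ref{split} gives
\[
\sum_{\lambda\in\cP_\omega(m)}q^{|\lambda|}=\frac{q^m}{(q;q^2)_{m+1}},\qquad
\sum_{\lambda\in\cP_\nu(m)}q^{|\lambda|}=\frac{q^{m^2+m}}{(q;q^2)_{m+1}}.
\]
Insert these in \eqref{left}. The second is \eqref{ay2}, and the first becomes
\eqref{ay1} by \eqref{gfomega} with $y=1$.
\end{proof}

\subsection{Bijection between $\cP_\omega(m,n)$ and $\cB_\omega(m,n)$}\label{sub2}

The proof above divides by the generating function of $\beta$. We now avoid this
division by choosing one particular $\beta$ for each $\lambda$.

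For $\pi\in\Pi(m)$ put $c_i=\pi_i-\pi_{i+1}$, where $\pi_{2m+2}=0$, so that
$|\pi|=\sum_i ic_i$. The $c_i$ with odd index define an odd Ferrers graph, by
\eqref{columns}. We shall arrange that those with even index account exactly for
$\beta$, in the sense that $a_j-a_{j+1}=2c_{2j}$.

Call $(L,a)$ a \emph{pointed multiset} if $L$ is a finite multiset of integers and
$a\in L$ is the largest element of its parity in $L$. By \eqref{cond}, the rule
$\lambda\mapsto(\{x_1,\ldots,x_m,s\},s)$ identifies $\cP_\omega(m)$ with the
pointed multisets of $m+1$ nonnegative integers. We need just one operation on
$(L,a)$:
\begin{equation}\label{step}
\text{replace the two smallest elements $u\le v$ of $L$ by $a'=a+2(v-u)$.}
\end{equation}
Denote the resulting multiset by $L'$, and put $c=\min L'-v$.

\begin{lem}\label{steplem}
For $j\ge1$, the map $(L,a)\mapsto((L',a'),c)$ is a bijection from the pointed
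multisets with $j+1$ elements to the pairs consisting of a pointed multiset with
$j$ elements and an integer $c\ge0$.
\end{lem}

\begin{proof}
Since $a'\ge a$ and $a'\equiv a\pmod2$, the pair $(L',a')$ is pointed. Since
$a\ge u$, we have $a'\ge v$, and so $c\ge0$.

Conversely, let $(L',a')$ and $c\ge0$ be given. Put $v=\min L'-c$, and form $M$
from $L'$ by replacing one copy of $a'$ by $v$. A preimage must have
$L=M\cup\{u\}$ with $u\le v=\min M$. If $M$ has an element of the parity of $a'$,
then $a$ must be the largest one, so $a\le a'$ and $u=v-(a'-a)/2$. If it has none,
then $a$ must be $u$, so $u=2v-a'$. Either way these values make $u\le v$ and
$(L,a)$ pointed, so there is exactly one preimage.
\end{proof}

To define $\Theta(\lambda)$, start from $(L_m,a_{m+1})=(\{x_1,\ldots,x_m,s\},s)$.
For $j=m,\ldots,1$, apply \eqref{step} to $(L_j,a_{j+1})$, call the result
$(L_{j-1},a_j)$, and call the removed elements $\pi_{2j+1}\le\pi_{2j}$. Finally put
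$\pi_1=a_1$. Then $\pi_{2j-1}=\min L_{j-1}$, so the integer $c\ge0$ produced at
step $j$ is $c_{2j-1}=\pi_{2j-1}-\pi_{2j}$. Hence $\pi\in\Pi(m)$, and
$a_j-a_{j+1}=2c_{2j}$ by \eqref{step}. Let $\Theta(\lambda)\in\cB_\omega(m)$ be the
graph given by $(c_1,c_3,\ldots,c_{2m+1})$.

\begin{proof}[Proof of Theorem \ref{direct}]
\emph{Bijectivity.} By Lemma \ref{steplem}, pointed multisets of $m+1$ integers
correspond bijectively to the choices of $a_1\in\mathbb Z$ and
$c_1,c_3,\ldots,c_{2m-1}\ge0$. Adding a constant to all elements adds it to $a_1$
and changes none of these $c_i$. So exactly one value of $a_1$ gives $\min L_m$ a
prescribed value $c_{2m+1}\ge0$, and $\Theta\colon\cP_\omega(m)\to\cB_\omega(m)$ is
a bijection. To invert it, undo the $m$ steps starting from $(\{0\},0)$, and then
translate so that the least element is $c_{2m+1}$.

\emph{Size.} The parts of $\pi$ are the elements of $L_m$ together with
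$a_1,\ldots,a_m$. Hence $\Phi(\pi)=(\lambda,\beta)$ with $\beta_j=a_j-s$, and
$|\beta|=\sum_{j=1}^m j(a_j-a_{j+1})=\sum_{j=1}^m2jc_{2j}$. By Lemma \ref{split}
and \eqref{columns},
\[
|\lambda|=m+|\pi|-|\beta|=m+\sum_{j=1}^{m+1}(2j-1)c_{2j-1}=|\Theta(\lambda)|.
\]

\emph{Distinctness.} Let $\lambda\in\cP_\nu(m)$, so that $L_m$ has no repeated
element. If $L_j$ has none, then $a_j>a_{j+1}$, so $a_j\notin L_j$ and $L_{j-1}$
has none either. Thus $a_1>\cdots>a_m>s$. By Lemma \ref{split}, $\pi$ is distinct,
and hence so is $\Theta(\lambda)$.

Conversely, let $\Theta(\lambda)$ be distinct, and suppose that $\pi$ is not. By
\eqref{columns}, the least $i$ with $c_i=0$ is even, say $i=2j$. Then
$a_j=a_{j+1}$ is a repeated part of $\pi$, and
$a_j\ge\min L_{j-1}=\pi_{2j-1}>\pi_{2j}$. This contradicts the choice of $i$. So
$\pi$ is distinct, and $\lambda\in\cP_\nu(m)$ by Lemma \ref{split}.
\end{proof}

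Together with \eqref{left} and Lemma \ref{gf}, this proves Theorem \ref{main}
without any division.

\begin{example}
Table \ref{tab} carries out the construction for
$(6,4,3,3,2)\in\cP_\omega(4,18)$ and $(10,8,5,4,3)\in\cP_\nu(4,30)$, the two worked
examples of \cite{ly}.
\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\toprule
$\lambda$ & $(6,4,3,3,2)$ & $(10,8,5,4,3)$\\
\midrule
$L_4$ & $3,\mathbf2,1,0,0$ & $6,4,\mathbf3,1,0$\\
$L_3$ & $3,\mathbf2,2,1$ & $6,\mathbf5,4,3$\\
$L_2$ & $\mathbf4,3,2$ & $\mathbf7,6,5$\\
$L_1$ & $\mathbf6,4$ & $\mathbf9,7$\\
$L_0$ & $\mathbf{10}$ & $\mathbf{13}$\\
\midrule
$\pi$ & $(10,6,4,3,2,2,1,0,0)$ & $(13,9,7,6,5,4,3,1,0)$\\
$(c_1,c_3,c_5,c_7,c_9)$ & $(4,1,0,1,0)$ & $(4,1,1,2,0)$\\
$\Theta(\lambda)$ & $\cF_{(7,3,2,2,1)}$ & $\cF_{(9,5,4,3,1)}$\\
\bottomrule
\end{tabular}
\caption{The map $\Theta$, with the element $a_{j+1}$ of $L_j$ in bold.}\label{tab}
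\end{table}
\end{example}

\section{Further remarks}\label{rem}

The splitting also explains the finite sum behind the proof in \cite{ay}. Classify
$\pi\in\Pi(m)$ by the number $i$ of the $x$'s which exceed $s$, and lower these $i$
parts and $a_1,\ldots,a_m$ to $s$. The amounts removed are $i$ arbitrary odd parts
and $m$ arbitrary even parts. What remains is an arbitrary member of $\Pi(m)$ whose
first $m+i+1$ parts are equal. Therefore
\[
\frac1{(q;q)_{2m+1}}=\sum_{i=0}^m\frac{q^i}{(q^2;q^2)_i}\cdot
\frac1{(q^2;q^2)_m}\cdot\frac1{(q^{m+i+1};q)_{m-i+1}},
\]
which is the evaluation $\sum_{i=0}^m q^i(q;q)_{m+i}/(q^2;q^2)_i=(q^2;q^2)_m$ of
\cite{ay,chern}.

Finally, we indicate how $\Theta$ matches the algorithms of \cite{ly}; this was not
used above. In the coordinates $(L,a)$, the third case of their operator $\psi^-$
lowers $a$ and every element of $L$ by $1$, and it applies until $\min L=0$. At
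that point each of the other two cases is \eqref{step}, followed by lowering
everything by $v$. So $\Theta$ is their first bijection. Their operator $\rho^-$
acts in the same way, except that it lowers by $v+1$. Their second bijection is
therefore the restriction of the first.

\end{document}
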